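\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sub}{Sub}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\acting}{\curvearrowright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Free transitive actions on real trees \\ by gluing and completing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Azuelos, which prescribes the non-cyclic stabilisers of lines, with their multiplicities, in a free transitive action on the complete real tree of valence $2^{\aleph_0}$. The action is obtained by alternating two operations $\omega_1$ times. One glues copies of a tree along a Bass--Serre tree, making a free action transitive. The other is metric completion.

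The argument also shows that every free action on a real tree is contained in a free transitive action on a complete real tree, and that the free group of rank $2^{\aleph_0}$ acts freely and transitively on the complete real tree of valence $2^{\aleph_0}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A free transitive action on a metric space identifies the space with a group carrying a left-invariant metric, and one can ask how different the groups obtained from a single space can be. When the space is a real tree, a natural invariant is the collection of stabilisers of lines, each of which is a subgroup of $\R$. The purpose of this paper is to give a short proof that the non-cyclic ones can be chosen at will.

\paragraph{$\R$-trees.}
Write $\cc = 2^{\aleph_0}$. Up to isometry, exactly one complete $\R$-tree has valence $\cc$ at every point \cite{MNO,Nikiel,DP}; we denote it by $T_\cc$. Berestovski\u{\i}--Plaut \cite{BP} obtained free actions on $T_\cc$ from reduced paths in length spaces. Casals-Ruiz, Hagen and Kazachkov \cite[Section~38]{CRHK} constructed free transitive actions on $T_\cc$ in which every non-cyclic line stabiliser is the whole of $\R$, and controlled the number of orbits of such lines. Azuelos then realised all the other subgroups of $\R$, as follows.

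Let $\Sub_{NC}(\R)$ be the set of non-cyclic subgroups of $\R$. The trivial group counts as cyclic.

\begin{theoremintro}[Theorem~\ref{thm: stabilisers}; Azuelos {\cite[Theorem~4.1]{Azuelos}}] \label{thm A}
Assign a cardinal $\iota(H) \leq \cc$ to each $H \in \Sub_{NC}(\R)$, in such a way that $\iota(H) \neq 0$ for at most $\cc$ subgroups $H$. Then some group $G$ acts freely and transitively on $T_\cc$ with the following property. For every $H \in \Sub_{NC}(\R)$, there are exactly $\iota(H)$ orbits of lines $L \subseteq T_\cc$ for which $\Stab_G(L) \acting L$ is isomorphic to the translation action $H \acting \R$.
\end{theoremintro}

The proof in \cite{Azuelos} builds a large tree from equivalence classes of functions on intervals. It makes this tree into a group using a theory of cancellation in certain monoids, called ores. It then passes to a closed subgroup, whose elements are described by an induction on Cantor--Bendixson rank. We need none of these steps. The only results we import are textbook facts about $\R$-trees and the Bass--Serre tree of a free product, which are stated in Section~\ref{sec: prelim}. We do not treat the other results of \cite{Azuelos}, such as those on products of trees.

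Our argument does not depend on the initial trees being lines, and it gives the following embedding theorem.

\begin{theoremintro}[Theorem~\ref{thm: complete}] \label{thm B}
Let $(H_i \acting Y_i)_{i \in I}$ be a non-empty family of free actions on $\R$-trees. There is a free transitive action $G \acting T$ on a complete $\R$-tree which contains each $H_i \acting Y_i$, and in which every line with non-cyclic stabiliser is a translate of a line in some $Y_i$. Moreover, $G$ is the free product of the $H_i$ and a free group.
\end{theoremintro}

Chiswell--M\"uller \cite[Theorem~5.4]{CM} showed that a free action on an $\R$-tree can be enlarged to a free transitive one, but their tree is in general not complete. As far as we know, Theorem~\ref{thm B} and the next corollary have not been recorded before. The corollary is reminiscent of the freeness of the group of scattered words in the Hawaiian earring group \cite{CC,Eda}.

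\begin{corollaryintro}
The free group of rank $\cc$ acts freely and transitively on $T_\cc$.
\end{corollaryintro}
\begin{proof}
When $\iota = 0$, the group in the proof of Theorem~\ref{thm: stabilisers} comes from Theorem~\ref{thm B} with every $H_i$ trivial, so it is free. Its cardinality is $\cc$, and hence so is its rank.
\end{proof}

\paragraph{A strategy for obtaining transitivity and completeness together.}
Each of the two properties is easy to obtain alone. Gluing copies of a tree to one another at single points makes a free action transitive, but usually destroys completeness. Passing to the completion keeps the action free, but usually destroys transitivity. We alternate the two operations $\omega_1$ times. Any countable set of points has appeared by some countable stage, so the union has both properties.

No unwanted line with non-cyclic stabiliser appears along the way. Completion adds no group elements. In a gluing step, a sufficiently short translation of a line has to preserve one of the glued copies, so it is conjugate to an element that was already present.

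The ingredients have precedents. The gluing is a graph of actions in the sense of Levitt \cite{Levitt}, and the copies form a transverse covering in the sense of Guirardel \cite[Section~1.3]{Guirardel}. For a single action it recovers the theorem of Chiswell--M\"uller quoted above; we prove it from scratch because we need more precise information. Short translations are used in a similar way in \cite[Section~4.3]{Azuelos} and in the discussion of indecomposable subtrees in \cite{Guirardel}. Closing off under countable limits in $\omega_1$ steps is a standard device. Our contribution is to combine these so that neither the points of the tree nor the group law have to be described explicitly.

\section{Preliminaries} \label{sec: prelim}

\subsection{$\R$-trees}

All $\R$-trees are non-empty, and all actions on them are by isometries. A \textit{line} is a subspace isometric to $\R$. The \textit{valence} of an $\R$-tree $T$ at $x$ is the number of components of $T - \{x\}$. We use the following standard facts; see \cite[Chapters~2 and~3]{Chiswell}.

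\begin{itemize}
\item[(R1)] A metric space is an $\R$-tree if and only if it is geodesic and $0$-hyperbolic, the latter being a condition on quadruples of points. Thus a space is an $\R$-tree provided that each of its finite subsets lies in a subspace which is an $\R$-tree.
\item[(R2)] The wedge of two $\R$-trees at a point, with the path metric, is an $\R$-tree. The metric completion of an $\R$-tree is an $\R$-tree.
\item[(R3)] An isometry $g$ of an $\R$-tree which has no fixed point preserves a unique line, called its \textit{axis}. It translates this line by some $\ell(g) > 0$, and $d(x,gx) \geq \ell(g)$ for every point $x$.
\end{itemize}

We note two consequences of (R3). First, the axis of $g$ lies in every $g$-invariant subtree, as one sees by applying (R3) to that subtree. Second, a free action on an $\R$-tree extends to a free action on its completion, because the inequality $d(x,gx) \geq \ell(g)$ passes to limits.

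Let $G \acting T$ be free and let $L \subseteq T$ be a line. A reflection of $L$ has a fixed point, so $\Stab_G(L)$ acts faithfully on $L$ by translations. The amounts of these translations form a subgroup $H \leq \R$, which we call the \textit{type} of $L$. It depends only on the orbit $G \cdot L$, and it is the unique subgroup such that $\Stab_G(L) \acting L$ is isomorphic (that is, equivariantly isometric) to $H \acting \R$. We call $L$ a \textit{dense axis} if its type is non-cyclic, or equivalently dense in $\R$.

\subsection{Bass--Serre trees} \label{sec: BS}

Let $\Gamma$ be a connected graph of groups, possibly infinite, whose edge groups are trivial. Its fundamental group $G$ is the free product of the vertex groups and a free group, which has one basis element for each edge outside a maximal subtree of $\Gamma$. The group $G$ acts without inversions on a simplicial tree $B$, the \textit{Bass--Serre tree}, whose quotient is the graph underlying $\Gamma$. Every vertex of $\Gamma$ has a lift to $B$ whose stabiliser is the corresponding vertex group. See \cite[Sections~I.5.1 and~I.5.3]{Serre}.

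\section{Extensions of free actions}

Both of our constructions produce objects of the following kind.

\begin{definition}[Extension]
Let $(H_i \acting Y_i)_{i \in I}$ be a non-empty family of free actions on $\R$-trees. An \textit{extension} of this family is a free transitive action $G \acting T$ on an $\R$-tree, together with inclusions $H_i \leq G$ and $H_i$-equivariant isometric inclusions $Y_i \subseteq T$, such that the following hold.
\begin{itemize}
\item[(E1)] If $g \in G$ and $gY_i \cap Y_j$ has more than one point, then $i = j$ and $g \in H_i$.
\item[(E2)] Every dense axis in $T$ is a $G$-translate of the axis of a non-trivial element of some $H_i$.
\item[(E3)] $G$ is the free product of the $H_i$ and a free group.
\item[(E4)] If $|I| \leq \cc$ and $|Y_i| \leq \cc$ for all $i$, then $|T| \leq \cc$.
\end{itemize}
\end{definition}

The axis of a non-trivial element of $H_i$ lies in $Y_i$, so the next statement implies Theorem~\ref{thm B}.

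\begin{theorem} \label{thm: complete}
Every non-empty family of free actions on $\R$-trees has an extension $G \acting T$ in which $T$ is complete.
\end{theorem}

\subsection{Gluing}

We first prove the theorem without the completeness requirement.

\begin{lemma} \label{lem: gluing}
Every non-empty family $(H_i \acting Y_i)_{i \in I}$ of free actions on $\R$-trees has an extension.
\end{lemma}
\begin{proof}
\textit{The group.}
Let $\Gamma$ be the graph with vertices $v$ and $v_i$ $(i \in I)$, and with one edge joining $v$ to $v_i$ for each $H_i$-orbit in $Y_i$. Put the group $H_i$ at $v_i$, and the trivial group at $v$ and on every edge. Let $G$ be the fundamental group, let $B$ be the Bass--Serre tree, and define $T$ to be the set of vertices of $B$ lying over $v$. Then $G$ acts freely and transitively on the set $T$, and (E3) holds. The group $G$ is generated by the $H_i$ and at most one further element for each edge of $\Gamma$. Since $|H_i| \leq |Y_i|$ and $|T| = |G|$, this gives (E4).

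\smallskip
\textit{The pieces.}
For each vertex $b$ of $B$ outside $T$, let $P_b \subseteq T$ be the set of neighbours of $b$. We call these sets \textit{pieces}. Let $b_i$ be a lift of $v_i$ with stabiliser $H_i$. The action of $H_i$ on $P_{b_i}$ is free, and it has one orbit for each edge of $\Gamma$ at $v_i$. Two free $H_i$-sets with the same number of orbits are isomorphic, so we may identify $P_{b_i}$ equivariantly with $Y_i$. For $b = gb_i$, use $g$ to transport the metric of $Y_i$ to a metric $d_b$ on $P_b = gY_i$. This does not depend on the choice of $g$, because $H_i$ acts on $Y_i$ by isometries.

Distinct vertices of a tree have at most one common neighbour. Hence $|gY_i \cap Y_j| > 1$ forces $gb_i = b_j$, which proves (E1).

\smallskip
\textit{The metric.}
Given $x,y \in T$, let $x = x_0, a_1, x_1, \dots, a_n, x_n = y$ be the vertices of the reduced path from $x$ to $y$ in $B$, and set
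\[
d(x,y) = \sum_{k=1}^n d_{a_k}(x_{k-1},x_k).
\]
The function $d$ is $G$-invariant and restricts to $d_b$ on each $P_b$.

To see that $(T,d)$ is an $\R$-tree, consider a finite subset of $T$. It lies in $P_{c_1} \cup \dots \cup P_{c_m}$, where $c_1, \dots, c_m$ are the vertices outside $T$ of some finite subtree of $B$. List these vertices in order of non-decreasing distance from $c_1$. For $k \geq 2$, let $p_k$ be the neighbour of $c_k$ in the direction of $c_1$. Then $p_k$ belongs to $U_k = P_{c_1} \cup \dots \cup P_{c_{k-1}}$, and every reduced path from a point of $P_{c_k} - \{p_k\}$ to a point of $U_k$ passes through $c_k$ and then $p_k$. So $U_k \cup P_{c_k}$, equipped with $d$, is the wedge of $U_k$ and $P_{c_k}$ at $p_k$. By (R2) and induction, $P_{c_1} \cup \dots \cup P_{c_m}$ is an $\R$-tree. By (R1), so is $T$.

The formula for $d$ now shows that the segment $[x,y]$ is the concatenation of the segments $[x_{k-1},x_k] \subseteq P_{a_k}$.

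\smallskip
\textit{Dense axes.}
Let $L$ be a dense axis. By the last observation, $L$ shares a non-degenerate segment $J$ with some piece. After translating $L$, we may assume that $J \subseteq Y_i$. Choose a non-trivial $g \in \Stab_G(L)$ such that $\ell(g)$ is less than the length of $J$. Then $gJ \cap J$ is a non-degenerate segment in $gY_i \cap Y_i$, so $g \in H_i$ by (E1). As $L$ is the axis of $g$, this proves (E2).
\end{proof}

\begin{example}
For a single subgroup $H \leq \R$ acting on $\R$, the tree $T$ is assembled from copies of $\R$, with one copy passing through each point for every coset in $\R/H$. The group is $H \ast F$, where $F$ is free with one basis element for each non-zero coset.
\end{example}

\subsection{Completing}

\begin{proof}[Proof of Theorem~\ref{thm: complete}]
We define an increasing chain of free transitive actions on $\R$-trees $G_\alpha \acting T_\alpha$, indexed by the countable ordinals. Let $G_0 \acting T_0$ be an extension of the given family $(H_i \acting Y_i)_{i \in I}$. For $0 < \alpha < \omega_1$, the group $G_{<\alpha} = \bigcup_{\beta < \alpha} G_\beta$ acts freely on the $\R$-tree $T_{<\alpha} = \bigcup_{\beta < \alpha} T_\beta$, and therefore on its completion $\overline{T_{<\alpha}}$. Using Lemma~\ref{lem: gluing}, let $G_\alpha \acting T_\alpha$ be an extension of the single action $G_{<\alpha} \acting \overline{T_{<\alpha}}$. Finally, set
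\[
G = \bigcup_{\alpha < \omega_1} G_\alpha, \qquad T = \bigcup_{\alpha < \omega_1} T_\alpha .
\]
By (R1), $T$ is an $\R$-tree. The action $G \acting T$ is free and transitive, since this holds at every stage. A countable set of countable ordinals is bounded in $\omega_1$, so a Cauchy sequence in $T$ lies in some $T_\alpha$ and converges in $T_{\alpha+1}$. Thus $T$ is complete.

Since $G$ acts freely and $G_\alpha$ is transitive on $T_\alpha$, every $g \in G$ satisfies
\begin{equation} \label{eq: stage}
gT_\alpha \cap T_\alpha \neq \emptyset \quad \Longrightarrow \quad g \in G_\alpha .
\end{equation}
We now check the four conditions.
\begin{itemize}
\item[(E1)] If $gY_i$ meets $Y_j$, then $g \in G_0$ by \eqref{eq: stage}, and (E1) for $G_0 \acting T_0$ applies.

\item[(E2)] Let $L \subseteq T$ be a dense axis. It is the axis of an element of some $G_\alpha$, so it lies in $T_\alpha$. Take $\alpha$ minimal such that $T_\alpha$ contains a translate of $L$, and replace $L$ by this translate. By \eqref{eq: stage} we have $\Stab_G(L) \leq G_\alpha$, so $L$ is a dense axis for $G_\alpha \acting T_\alpha$.

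Suppose that $\alpha > 0$. By (E2) for $G_\alpha \acting T_\alpha$, a translate of $L$ is the axis of a non-trivial element of $G_{<\alpha}$. This element belongs to $G_\beta$ for some $\beta < \alpha$, so its axis lies in $T_\beta$, contradicting minimality. Hence $\alpha = 0$, and (E2) for $G_0 \acting T_0$ applies.

\item[(E3)] For each $\alpha > 0$ we have $G_\alpha = G_{<\alpha} \ast F_\alpha$ with $F_\alpha$ free. By induction, $G$ is the free product of $G_0$ and all the $F_\alpha$. Now use (E3) for $G_0$.

\item[(E4)] The completion of a space with at most $\cc$ points has at most $\cc^{\aleph_0} = \cc$ points. So, under the hypotheses of (E4), induction gives $|T_\alpha| \leq \cc$ for all $\alpha$. Therefore $|T| \leq \aleph_1 \cdot \cc = \cc$. \qedhere
\end{itemize}
\end{proof}

\section{Prescribing the stabilisers of lines}

In the terminology of Section~\ref{sec: prelim}, Theorem~\ref{thm A} reads as follows.

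\begin{theorem} \label{thm: stabilisers}
Let $\iota$ be as in Theorem~\ref{thm A}. There is a free transitive action on $T_\cc$ which has exactly $\iota(H)$ orbits of lines of type $H$, for every $H \in \Sub_{NC}(\R)$.
\end{theorem}
\begin{proof}
Let $(H_i)_{i \in I}$ be a family of subgroups of $\R$ consisting of $\iota(H)$ copies of each $H \in \Sub_{NC}(\R)$ and $\cc$ copies of the trivial group. The hypotheses on $\iota$ give $|I| = \cc$. Let $H_i$ act on $Y_i = \R$ by translations, and let $G \acting T$ be a complete extension of this family, given by Theorem~\ref{thm: complete}.

Fix $x \in T$. By transitivity, a translate of each line $Y_i$ passes through $x$. By (E1), these $\cc$ lines pairwise meet only in $x$, so the valence at $x$ is at least $\cc$. It is at most $|T| \leq \cc$ by (E4). Thus $T$ is isometric to $T_\cc$.

By (E1), the stabiliser of $Y_i$ is exactly $H_i$, and the orbits $G \cdot Y_i$ are pairwise distinct. By (E2), every dense axis belongs to one of these orbits. Hence, for $H \in \Sub_{NC}(\R)$, the orbits of lines of type $H$ are precisely the $G \cdot Y_i$ with $H_i = H$, and there are $\iota(H)$ of them.
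\end{proof}

\end{document}
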